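\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bfz}{{\mathbb Z}}
\newcommand{\bfn}{{\mathbb N}}
\newcommand{\bfr}{{\mathbb R}}
\newcommand{\Li}{{\mathbb L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Fillable coverings of contact $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Geiges showed that every closed contact $3$-manifold is described
by a contact $(\pm 1)$-surgery diagram. One would like to read off from such
a diagram whether the manifold, or one of its finite coverings, is
symplectically fillable.

We prove that for finite coverings no algorithm can do this. We construct a
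computable sequence of diagrams of tight, non-fillable contact structures on
hyperbolic $3$-manifolds. Each of them either has a Stein fillable finite
covering, or becomes overtwisted in every proper finite covering, and it is
undecidable which is the case. The proof rests on a realisation theorem: the
tight coverings of a contact $3$-manifold can be made to correspond to the
subgroups of any given finitely presented group, and the fillable ones among
the finite coverings to the subgroups avoiding the conjugates of a given
involution. Whether fillability of the manifold itself is decidable is not
settled here.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
Let $(Y,\xi)$ be a closed, connected $3$-manifold with a cooriented contact
structure, oriented by that structure. A {\em weak filling} of $(Y,\xi)$ is a
compact symplectic $4$-manifold $(X,\omega)$ with oriented boundary $Y$ and
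$\omega|_\xi>0$. Stein fillings, exact fillings and strong fillings are
special cases. A weakly fillable contact structure is
tight~\cite{grom85,elia90a}. Both Legendrian surgery, that is, contact
$(-1)$-surgery, and the contact connected sum preserve Stein
fillability~\cite{elia90b}.

A covering of $Y$ will always carry the lifted contact structure, and we
mostly drop that structure from the notation. Coverings are connected unless
we say otherwise, and {\em proper} means of degree greater than one. An
overtwisted disc lifts to every covering. So a contact manifold with a tight
covering is itself tight. We call $Y$ {\em virtually fillable}, in any of the
four senses above, if it has a finite covering that is fillable in that sense.

The following theorem turns contact $3$-manifolds into finite combinatorial
objects.

\begin{theorem}[\cite{dige04}, see also \cite{dgs04}]
\label{thm:dg}
Each closed, connected contact $3$-manifold is the result of contact
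$(\pm 1)$-surgeries along the components of some Legendrian link in
$(S^3,\xi_{st})$.
\end{theorem}

By a {\em diagram} we mean the front projection of such a link together with
the surgery coefficients. In \cite{dgs04} the homotopy invariants of the
contact structure are computed from a diagram, and a complete set of moves for
diagrams has been found by Kegel, Stenhede and V\'ertesi~\cite{ksv}. It is
natural to ask which geometric properties can be extracted from a diagram by a
finite procedure. Our main result says that virtual fillability is not one of
them.

\begin{theorem}
\label{thm:main}
There is a computable sequence of diagrams describing tight contact structures,
none of them weakly fillable, on closed hyperbolic $3$-manifolds $Y_n$,
$n\in\bfn$, such that for each $n$ exactly one of the following holds:
\begin{itemize}
\item[{\it (i)}] Some finite covering of $Y_n$ is Stein fillable.
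\item[{\it (ii)}] Every proper finite covering of $Y_n$ is overtwisted.
\end{itemize}
The set of $n$ for which (i) holds is not recursive.
\end{theorem}

\begin{corollary}
Virtual Stein, exact, strong and weak fillability are all undecidable, even for
tight contact structures on hyperbolic $3$-manifolds. The same goes for the
existence of a proper finite covering with property $P$, where $P$ is any
property that is implied by Stein fillability and implies tightness.\qed
\end{corollary}

For instance, $P$ may be tightness itself, or the non-vanishing of the Heegaard
Floer contact invariant.

The geometric content of Theorem~\ref{thm:main} lies in the next statement.
Given an epimorphism $\Psi\colon\pi_1(Y)\to G$ and a subgroup $H\subset G$, of
finite or infinite index, write $Y_H$ for the covering of $Y$ with fundamental
group $\Psi^{-1}(H)$.

\begin{theorem}
\label{thm:real}
Let $G$ be a group given by a finite presentation.

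{\rm (a)} One can construct algorithmically a diagram of a contact structure
on a closed hyperbolic $3$-manifold $Y$ with an epimorphism
$\Psi\colon\pi_1(Y)\to G$ such that the tight coverings of $Y$ are precisely
the~$Y_H$, and such that $Y_H$ is Stein fillable whenever $H$ has finite index.

{\rm (b)} Suppose that we are also given a word representing an element
$t\in G$ of order two. Then one can construct algorithmically such a pair
$(Y,\Psi)$, again with the $Y_H$ as the tight coverings, for which the following
holds instead. If $H$ has finite index and contains no conjugate of~$t$, then
$Y_H$ is Stein fillable. If $H$ has finite index and contains a conjugate
of~$t$, then $Y_H$ is not even weakly fillable.
\end{theorem}

In particular, $G$ is determined by the contact manifold: it is the deck group
of the largest tight covering.

To derive Theorem~\ref{thm:main} we use a theorem of Bridson and Wilton, which
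builds on work of Slobodskoi~\cite{slob81}.

\begin{theorem}[{\cite[Theorem~A]{brwi15}}]
\label{thm:bw}
There is a computable sequence of finite presentations of groups $A_n$ such
that the set of $n$ for which $A_n$ has a non-trivial finite quotient is not
recursive.\qed
\end{theorem}

We need to supply these groups with an involution that detects the presence
of finite quotients. Our convention is $[a,b]=aba^{-1}b^{-1}$.

\begin{lemma}
\label{lem:involution}
From a finite presentation of a non-trivial group $A$ one can compute a finite
presentation of a group $G$ and a word representing an element $t\in G$ of
order two with the following properties. If $A$ has no non-trivial finite
quotient, then neither has~$G$. If $A$ has a non-trivial finite quotient, then
$t$ survives in some finite quotient of~$G$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_k$ be the generators of $A$. Form the free product of $4k$
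copies $A_{i,j}$ of~$A$, where $1\leq i\leq k$ and $1\leq j\leq 4$. Write
$x_{i,j}$ for the copy of $x_i$ in $A_{i,j}$, and set
\[ t=\prod_{i=1}^k\bigl[\,[x_{i,1},x_{i,2}],[x_{i,3},x_{i,4}]\,\bigr].\]
Let $G$ be the quotient of the free product by the relation $t^2=1$. This group
is generated by homomorphic images of~$A$, which gives the first property.

Now let $Q$ be any non-trivial quotient of $A$, and choose $i$ such that $x_i$
survives in~$Q$. Let $\Omega$ be the set consisting of two copies $Q_1,Q_2$
of~$Q$, with their neutral elements identified to a single point~$p$, and one
further point~$z$. For $j=1,2$ let $A_{i,j}$ act on $Q_j$ by left translation
and trivially on the rest of~$\Omega$. Set $p_j=x_{i,j}(p)\neq p$. The supports
of $x_{i,1}$ and $x_{i,2}$ meet only in~$p$. Hence, in terms of transpositions,
\[ [x_{i,1},x_{i,2}]=(p\;p_1)\,x_{i,2}\,(p\;p_1)\,x_{i,2}^{-1}
=(p\;p_1)(p_2\;p_1),\]
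which is a $3$-cycle on $\{p,p_1,p_2\}$. Let $A_{i,3}$ and $A_{i,4}$ act by the
conjugates of these two actions under the transposition $(p\;z)$. Then
$[x_{i,3},x_{i,4}]$ is a $3$-cycle on $\{z,p_1,p_2\}$. All other factors are
to act trivially.

The two $3$-cycles are non-commuting elements of the alternating group on four
letters, so their commutator has order two. Thus we have defined an action
of $G$ on $\Omega$ in which $t$ acts non-trivially. Taking $Q=A$ we see that $t$
has order two in~$G$. Taking $Q$ finite we obtain the second property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Higman~\cite{higm51} found an infinite, finitely presented group $B$ without
non-trivial finite quotients. Apply Lemma~\ref{lem:involution} to the free
product $A_n*B$ to obtain a pair $(G_n,t_n)$. Let $Y_n$ be the contact manifold
that Theorem~\ref{thm:real}(b) associates with this pair. The case $H=G_n$ of
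that theorem says that $Y_n$ is tight but not weakly fillable.

If $A_n$ has a non-trivial finite quotient, then $G_n$ has a normal subgroup $H$
of finite index that does not contain~$t_n$. The corresponding covering is Stein
fillable, so (i) holds. This covering is proper and tight, so (ii) fails.
If $A_n$ has no non-trivial finite quotient, then $G_n$ has no proper subgroup
of finite index. So (ii) holds, and (i) fails. Now apply Theorem~\ref{thm:bw}.
\end{proof}

\begin{corollary}
For any computable function $f\colon\bfn\to\bfn$ there is an $n$ such that $Y_n$
has a Stein fillable finite covering, although all its proper coverings of
degree at most $f(n)$ are overtwisted.
\end{corollary}

\begin{proof}
Otherwise, (i) would hold precisely when $G_n$ has a proper subgroup of index
at most~$f(n)$. That can be decided by listing the homomorphisms from $G_n$
to the symmetric groups of degree at most $f(n)$.
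\end{proof}

\subsection*{Earlier work}
The proof of Theorem~\ref{thm:real} combines three known phenomena. Gompf
\cite[Prop.~5.1]{gomp98} discovered that Legendrian surgery along a knot with
zigzags of both signs leads to overtwisted coverings. Fossati~\cite{foss} used
overtwisted coverings to restrict the fundamental groups of Stein fillings of
lens spaces. Christian and Menke~\cite{chme} showed that surgeries of Gompf's
type can be undone in any filling. Finally, Lisi, Van Horn-Morris and
Wendl~\cite{lvw1,lvw2} developed the filling obstruction that provides us with
a non-fillable contact manifold having a fillable double covering. We give a
proof of the first of these results, in the generality we need, and quote the
other two. What is new here is the control over all coverings at once, and the
resulting undecidability.

The idea of transporting unsolvable problems about groups into topology by
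attaching handles goes back to Markov. For symplectic manifolds of higher
dimension see Seidel~\cite{seid08}.

The question we should most have liked to answer is whether fillability
itself, rather than virtual fillability, is decidable in dimension three.
We have not been able to do this; see Section~\ref{sec:last}.

\section{Coverings of surgered contact manifolds}
\label{sec:cover}
\subsection*{The surgered solid torus}
Let $L$ be an oriented Legendrian knot, and $N$ a standard neighbourhood of~$L$
with convex boundary. Write $\mu$ for the meridian of $N$, and $\lambda$ for the
longitude given by the contact framing. The dividing set of $\partial N$
consists of two curves parallel to~$\lambda$. Let
\[ K=S_+S_-(L)\subset\mathrm{int}(N)\]
be the knot obtained by stabilising $L$ once with each sign. Its contact framing
is $\lambda-2\mu$. So Legendrian surgery along $K$ turns $N$ into a contact
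solid torus $N'$ with meridian $\lambda-3\mu$.

The next lemma is a local form of \cite[Prop.~5.1]{gomp98}. For the convex
surface theory used in the proof we refer to~\cite{hond00}.

\begin{lemma}
\label{lem:ot}
Every proper covering of $N'$, finite or infinite, is overtwisted.
\end{lemma}

\begin{proof}
We may assume that $N'$ is tight. Put $\partial N'$ into standard form with
meridional Legendrian ruling, and let $D$ be a convex meridional disc bounded by
a ruling curve. That curve meets the dividing set of $\partial N'$ in six points.
So the dividing set $\Gamma_D$ of $D$ consists of three arcs; closed curves are
excluded by tightness.

We first determine $\Gamma_D$ from the relative Euler class
\cite[Section~4.2]{hond00}, whose value on $D$ is $\chi(R_+)-\chi(R_-)$. The solid
torus $N'$ is the union of three pieces: the solid torus glued in by the surgery,
and two basic slices, one for each stabilisation. A meridional disc of the
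first piece has a single dividing arc and contributes zero. The dividing slopes
of the three bounding tori are $\lambda-2\mu$, $\lambda-\mu$ and~$\lambda$.
Hence the relative Euler class of either basic slice is Poincar\'e dual
to~$\pm\mu$. The sign is determined by the sign of the stabilisation
\cite[Section~4.3]{hond00}, \cite{etho01}, so the two contributions cancel.
Thus $\chi(R_+)-\chi(R_-)=0$.

Three disjoint arcs in a disc either cut off three half-discs, in which case
$\chi(R_+)-\chi(R_-)=\pm 2$, or they are parallel to one another. So we are in
the second case. Label the endpoints of $\Gamma_D$ cyclically by $\bfz/6$. Then
the pairing of endpoints defined by $\Gamma_D$ is invariant under the rotation
$i\mapsto i+3$.

In the infinite cyclic covering of $N'$, let $B_j$ be the ball between two lifts
of $D$ at distance~$j\geq 1$. After rounding edges, $\partial B_j$ is a convex
sphere. Its dividing set consists of the two copies of $\Gamma_D$ and six arcs,
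which join the point $i$ on the first disc to the point $i+s_j$ on the second.
We compute the shift~$s_j$.

Each of the two dividing curves of $\partial N'$ meets $\partial D$ three
times. So following these curves once around $N'$ rotates the six intersection
points by a rotation of order three, that is, by $2\varepsilon$ steps with
$\varepsilon=\pm 1$. The two edge-roundings each add half a step, in the same
direction \cite[Lemma~3.11]{hond00}. Therefore
\[ s_j\equiv\eta+2\varepsilon j \pmod 6\]
for some $\eta=\pm 1$ independent of~$j$. The numbers $\eta,s_1,s_2$ run through
the three odd residues modulo~$6$. It follows that $s_j\equiv 3$ for $j=1$ or
for $j=2$.

For this $j$, each arc on the first disc closes up with a single arc on the
second, and the dividing set of $\partial B_j$ has three components. By Giroux's
criterion \cite[Theorem~3.5]{hond00}, every neighbourhood of this sphere is
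overtwisted. Push the sphere slightly into $B_j$, using the invariant
neighbourhoods of $D$ and $\partial N'$. Since $j\leq 2$, a neighbourhood of it
then projects injectively to any covering of $N'$ of degree at least two.
\end{proof}

\subsection*{Fillings}
We shall use the following two decomposition theorems.

\begin{theorem}[\cite{chme}]
\label{thm:cm}
Let $L$ be an oriented Legendrian knot in a closed contact $3$-manifold $Z$,
and $Z'$ the result of Legendrian surgery along $S_+S_-(L)$. Then every weak
filling of $Z'$ is obtained from a weak filling of $Z$ by attaching a symplectic
$2$-handle along $S_+S_-(L)$.\qed
\end{theorem}

\begin{theorem}
\label{thm:sum}
If the contact connected sum $Z\# Z'$ of two closed, connected contact
$3$-manifolds is weakly fillable, then so is~$Z$.
\end{theorem}

\begin{proof}
By a theorem of Eliashberg~\cite{elia90a}, cf.~\cite{gnw16}, any weak filling of
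$Z\# Z'$ arises from a weak filling of the disjoint union $Z\sqcup Z'$ by
attaching a $1$-handle. The boundary component $Z'$ can be capped off
symplectically~\cite{elia04,etny04}.
\end{proof}

\subsection*{The coverings}
Let $Y_*$ be a closed, connected contact $3$-manifold, and set
\[ Y_0=Y_*\,\#\,k(S^1\times S^2),\]
where $S^1\times S^2$ carries its tight contact structure. We think of $Y_0$ as
being obtained from $Y_*$ by $k$ contact surgeries of index zero: remove $k$
pairs of Darboux balls, and join each pair by a neck.

Let $\Li=L_1\sqcup\ldots\sqcup L_m$ be an oriented Legendrian link in $Y_0$, with
pairwise disjoint standard neighbourhoods $N_i$. Let $Y$ be the result of
Legendrian surgery along the knots $K_i=S_+S_-(L_i)\subset N_i$, and let
$N_i'\subset Y$ be the surgered solid tori. Write $W$ for the cobordism from
$Y_0$ to $Y$ defined by these surgeries. Then
\begin{equation}
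\label{eqn:G}
G:=\pi_1(W)=\pi_1(Y_0)/\langle\!\langle L_1,\ldots,L_m\rangle\!\rangle .
\end{equation}
Turned upside down, $W$ is obtained from $Y$ by attaching $2$-handles along the
cores of the~$N_i'$. So the inclusion induces an epimorphism
$\Psi\colon\pi_1(Y)\to G$ whose kernel is normally generated by these cores.

For a subgroup $H\subset G$, let $Y_{*,H}$ be the covering of $Y_*$, in general
disconnected, that is associated with the action of $\pi_1(Y_*)$ on $G/H$.

\begin{proposition}
\label{prop:cover}
In this situation the following statements hold.
\begin{itemize}
\item[{\it (i)}] Every covering of $Y$ that is not of the form $Y_H$ is
overtwisted.
\item[{\it (ii)}] If $H$ has finite index and $Y_H$ is weakly fillable, then
each component of $Y_{*,H}$ is weakly fillable.
\item[{\it (iii)}] If each component of $Y_{*,H}$ is closed and Stein fillable,
then $Y_H$ is tight. If in addition $H$ has finite index, then $Y_H$ is Stein
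fillable.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The subgroup of $\pi_1(Y)$ corresponding to such a covering does not contain
$\ker\Psi$. So it misses some conjugate of the core of some~$N_i'$. This means
that a component of the preimage of $N_i'$ is a proper covering of~$N_i'$.
Now apply Lemma~\ref{lem:ot}.

For the other two statements, consider the covering of $W$ corresponding to~$H$.
Both ends of $W$ are $\pi_1$-surjective, so this covering is a cobordism from a
connected covering $Y_{0,H}$ of $Y_0$ to~$Y_H$. The $L_i$ are null-homotopic
in~$W$. Hence the preimage of $N_i$ in $Y_{0,H}$ is a disjoint union of copies
of~$N_i$, and $Y_H$ is obtained by Legendrian surgery along the copy of $K_i$
in each of them. In turn, $Y_{0,H}$ is obtained from $Y_{*,H}$ by surgeries of
index zero, one for each lift of a neck.

(ii) Each lift of a $K_i$ is stabilised with both signs inside its own solid
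torus, so it remains of that form after the other surgeries have been performed.
Applying Theorem~\ref{thm:cm} to one lift after the other, we find that $Y_{0,H}$
is weakly fillable. This manifold is the contact connected sum of all
components of $Y_{*,H}$ and some copies of $S^1\times S^2$. The claim follows
from Theorem~\ref{thm:sum}.

(iii) If $H$ has finite index, attach $1$-handles and then $2$-handles to the
disjoint union of Stein fillings of the components of~$Y_{*,H}$. This produces a
Stein filling of~$Y_H$.

For general $H$, suppose that $Y_H$ contains an overtwisted disc. By compactness,
this disc meets only finitely many lifts of the~$N_i'$. Let $C\subset Y_{0,H}$ be
a compact set containing the corresponding lifts of the $N_i$ and a
neighbourhood of the remainder of the disc. Choose finitely many components of
$Y_{*,H}$ and finitely many necks joining them so that $C$ is contained in
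their union. Perform on these components only the chosen surgeries of index
zero, and then only the finitely many Legendrian surgeries just singled out.
The result is a closed, possibly disconnected contact manifold that is Stein
fillable and contains the overtwisted disc. This is impossible.
\end{proof}

\section{A non-fillable contact manifold with a fillable double covering}
\label{sec:seed}
For part (b) of Theorem~\ref{thm:real} we need a manifold $Y_*$ whose fillability
changes on passing to a covering. The example we use is a circle bundle over
a non-orientable surface, of the kind considered in~\cite{lvw2}.

\subsection*{Spinal open books}
A {\em spinal open book} on a closed, oriented $3$-manifold is a decomposition
into two pieces that meet along tori. The {\em spine} is a circle bundle over a
compact oriented surface, whose components are the {\em vertebrae}. The
{\em paper} is fibred over the circle, and the components of its fibres are the
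{\em pages}. The boundary circles of the pages are required to be fibres of the
spine, with matching orientations.

A contact structure is {\em supported} by a spinal open book if it is the kernel
of a contact form $\alpha$ such that $d\alpha$ is positive on the interior of the
pages, and the Reeb vector field is positively tangent to the fibres of the
spine. By \cite{lvw1}, a supported contact structure exists and is unique up to
isotopy. If $V$ and $A$ are compact, connected, oriented surfaces with non-empty
boundary, then $\partial(V\times A)$ has a spinal open book with spine
$V\times\partial A$ and paper $\partial V\times A$. The supported contact
structure is Stein fillable, by $V\times A$ with its corners rounded~\cite{lvw1}.

The filling obstruction we need is contained in the classification theorem of
\cite{lvw2} and its extension to weak fillings, see Corollary~1.6 and
Theorem~1.10 there. We state only a special case.

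\begin{theorem}[\cite{lvw2}]
\label{thm:lvw}
Let $(Z,\xi)$ be a closed, connected contact $3$-manifold supported by a spinal
open book with annular pages and a single vertebra~$V$. Suppose that every closed
$2$-form on $Z$ is exact on the spine. If $(Z,\xi)$ is weakly fillable, then $V$
is a two-fold branched covering of a compact, oriented surface whose boundary
circles are in bijection with the components of the paper.\qed
\end{theorem}

\subsection*{The example}
Let $V$ be a pair of pants and $A=[-1,1]\times S^1$ an annulus, where
$S^1=\bfr/2\pi\bfz$. The map $\iota(s,\theta)=(-s,-\theta)$ is an
orientation-preserving involution of $A$ that exchanges the boundary circles.
Let $\rho$ be an orientation-preserving diffeomorphism of $V$ that rotates a
collar of each boundary circle through the angle~$\pi$. On these collars we have
$\rho=\rho^{-1}$. So we can define an involution $\tau$ of
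$\widehat{Y}_*=\partial(V\times A)$ by
\[ \tau(v,a)=\begin{cases}
(\rho(v),\iota(a)) & \text{for } v\in\partial V \text{ or } a\in\{1\}\times S^1,\\
(\rho^{-1}(v),\iota(a)) & \text{for } a\in\{-1\}\times S^1 .
\end{cases}\]
Near the corners, $\tau$ is the restriction of $\rho\times\iota$, so it is
compatible with rounding them. It has no fixed points, since it exchanges the
two components of the spine and acts freely on~$\partial V$. It preserves the
two fibrations and all their orientations.

Hence the quotient $Y_*=\widehat{Y}_*/\tau$ inherits a spinal open book. Its
spine is $V\times S^1$. Its paper has three components. Each is a mapping torus
of~$\iota$, and is bounded by a single one of the three boundary tori of the
spine. Equip $Y_*$ with a supported contact structure.

\begin{proposition}
\label{prop:seed}
The contact manifold $Y_*$ is not weakly fillable, but its double covering
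$\widehat{Y}_*$ is Stein fillable.
\end{proposition}

\begin{proof}
The conditions on a contact form in the definition of `supported' are local.
So the lifted contact structure is supported by the spinal open book on
$\partial(V\times A)$, and hence it is Stein fillable.

Since $V$ is planar, $H_2(V\times S^1;\bfr)$ is generated by the three boundary
tori. Each of these bounds a component of the paper of~$Y_*$. Thus every closed
$2$-form on $Y_*$ is exact on the spine. If $Y_*$ were weakly fillable,
Theorem~\ref{thm:lvw} would present $V$ as a two-fold branched covering of a
connected surface $\Sigma$ with three boundary circles. The Riemann--Hurwitz
formula would then give
\[ -1=\chi(V)\leq 2\chi(\Sigma)\leq -2,\]
a contradiction.
\end{proof}

We write $\epsilon\colon\pi_1(Y_*)\to\bfz/2$ for the epimorphism that defines
this double covering.

\section{Surgery diagrams with prescribed tight coverings}
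\label{sec:proof}
In this section we prove Theorem~\ref{thm:real}. Let
\[ G=\langle x_1,\ldots,x_k\mid r_1,\ldots,r_l\rangle\]
be the given presentation. For part (a) we take $Y_*=S^3$. For part (b) we take
the manifold $Y_*$ of Proposition~\ref{prop:seed}.

\subsection*{The diagram}
By Theorem~\ref{thm:dg} we can fix a diagram for $Y_*$, once and for all. Let
$g_1,\ldots,g_q$ be the Wirtinger generators of $\pi_1(Y_*)$ coming from this
diagram. In case (b), we also record the values $\epsilon(g_j)\in\{0,1\}$. These
are finitely many data, independent of~$G$.

Add to the diagram $k$ unlinked Legendrian unknots with Thurston--Bennequin
invariant $-1$ and surgery coefficient~$+1$. By \cite[Section~4]{dgs04}, the
result is a diagram for $Y_0=Y_*\,\#\,k(S^1\times S^2)$. We identify the
meridians of the new unknots with $x_1,\ldots,x_k$, so that
\[ \pi_1(Y_0)=\pi_1(Y_*)*\langle x_1,\ldots,x_k\rangle .\]
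Define a list of words $w_1,\ldots,w_m$ as follows. In case (a) it consists of the
relators $r_1,\ldots,r_l$. In case (b) it consists of these relators and the
words
\[ g_j\,t^{-\epsilon(g_j)},\qquad j=1,\ldots,q.\]
If the list is empty, add the trivial word.

In both cases the quotient of $\pi_1(Y_0)$ by the normal closure of the $w_i$
is~$G$. Indeed, in case (b) the new words eliminate the generators~$g_j$, and the
relations of $\pi_1(Y_*)$ then become consequences of $t^2=1$. The resulting
homomorphism $\pi_1(Y_*)\to G$ is $g\mapsto t^{\epsilon(g)}$.

\begin{lemma}
\label{lem:hyp}
One can find algorithmically an oriented Legendrian link
$\Li=L_1\sqcup\ldots\sqcup L_m$ in the diagram of $Y_0$ such that $L_i$ is freely
homotopic to~$w_i$, and such that Legendrian surgery along the knots
$S_+S_-(L_i)$ yields a hyperbolic manifold.
\end{lemma}

\begin{proof}
First we show that such a link exists. By a theorem of Myers~\cite{myer93},
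every non-empty link in a closed, connected, orientable $3$-manifold is homotopic
to a link whose exterior is irreducible, boundary-irreducible, anannular and
atoroidal. By Thurston's hyperbolisation theorem~\cite{thur82}, that exterior is
hyperbolic. Apply this to a link in $Y_0$ representing the~$w_i$. Isotope the
resulting link off the surgery tori of the diagram, and approximate it by a
Legendrian link.

By adding stabilisations to the $L_i$ we can make all the topological framings
of the surgeries along the $S_+S_-(L_i)$ as negative as we please. By the
hyperbolic Dehn surgery theorem~\cite{thur82}, it suffices to avoid finitely
many slopes on each cusp. So the surgered manifold can be made hyperbolic.

To find such a link, enumerate all fronts obtained from the diagram of $Y_0$ by
adding $m$ oriented components. For each of them, read off words representing
the new components in $\pi_1(Y_0)$, and search for a derivation, from the
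relations of that group, that they are conjugate to the~$w_i$. Also test whether
the surgered manifold is hyperbolic, which can be done
algorithmically~\cite{mann02,kupe19}. Run these searches in parallel, and stop
at the first front that passes both. By the first part of the proof, this
procedure terminates.
\end{proof}

Let $Y$ be the contact manifold produced by Lemma~\ref{lem:hyp}. Its diagram
consists of the diagram of $Y_0$ and the knots $S_+S_-(L_i)$, each with
coefficient~$-1$. We are in the situation of Proposition~\ref{prop:cover},
and the group in \eqref{eqn:G} is the given group~$G$.

\subsection*{Tight and fillable coverings}
By Proposition~\ref{prop:cover}(i), every tight covering of $Y$ is one of
the~$Y_H$.

In case (a), each $Y_{*,H}$ is a disjoint union of standard $3$-spheres. By
Proposition~\ref{prop:cover}(iii), all $Y_H$ are tight, and those of finite
degree are Stein fillable.

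In case (b), the components of $Y_{*,H}$ correspond to the orbits of $t$ on
$G/H$. A fixed point gives a copy of $Y_*$, and an orbit of length two gives a
copy of~$\widehat{Y}_*$. Observe that $t$ has a fixed point on $G/H$ if and only
if $H$ contains a conjugate of~$t$.

Since $t\neq 1$, there are no fixed points when $H$ is the trivial subgroup. By
Propositions \ref{prop:seed} and~\ref{prop:cover}(iii), the corresponding
covering is tight. It covers every other $Y_H$, so all $Y_H$ are tight.

Now let $H$ have finite index. If $H$ contains no conjugate of~$t$, then all
components of $Y_{*,H}$ are copies of $\widehat{Y}_*$, and $Y_H$ is Stein
fillable by Proposition~\ref{prop:cover}(iii). If $H$ contains a conjugate
of~$t$, then one of the components is $Y_*$, which is not weakly fillable.
By Proposition~\ref{prop:cover}(ii), neither is~$Y_H$. This completes the proof
of Theorem~\ref{thm:real}.\qed

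\begin{remark}
Part (a), applied to the groups $A_n$ of Theorem~\ref{thm:bw}, shows that the
existence of a proper tight finite covering remains undecidable for Stein
fillable contact structures on hyperbolic $3$-manifolds. Applied to Higman's
group, it gives a Stein fillable hyperbolic $3$-manifold that becomes
overtwisted in every proper finite covering, but stays tight in an infinite
regular covering.
\end{remark}

\section{Fillability revisited}
\label{sec:last}
We close by pointing out two things that our argument does not prove.

First, it does not show that fillability of a given contact $3$-manifold is
undecidable. None of the manifolds $Y_n$ is fillable, and for any one finite
covering of $Y_n$, Theorem~\ref{thm:real} reduces the question of fillability to
a finite check in a permutation representation of~$G_n$. The undecidability
comes entirely from the unbounded degree of the covering.

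Secondly, all our examples have overtwisted finite coverings. Indeed, the core
of $N_i'$ is non-trivial in the residually finite group $\pi_1(Y)$ if the
surgeries are chosen negative enough for it to be a geodesic, and then
Lemma~\ref{lem:ot} applies to a finite covering. It is precisely the
overtwisted coverings that allow us to replace the fundamental group of a
$3$-manifold by an arbitrary finitely presented group. We do not know whether
virtual fillability is decidable for universally tight contact structures.

\end{document}
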